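\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\newcommand{\ZX}{\textsc{zx}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\val}[1]{[\![#1]\!]}

\title{The \ZX-calculus is efficiently complete\\ for stabilizer quantum mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \ZX-calculus is known to be \emph{complete} for stabilizer quantum mechanics: diagrams with the same matrix can be rewritten into each other. The standard proofs pass through normal forms, which can be quadratically larger than the given diagrams. We show that this growth is avoidable. Any true equation between stabilizer diagrams of size $N$, scalars included, has a derivation of $O(N^2/\log N)$ steps in which every diagram has size $O(N)$. With any finite complete set of rules, $O(N^2)$ steps suffice in the same size. The equation also has a derivation in $O(\log N)$ rounds of parallel rewrites. For finite sets of rules, the bounds on size and on rounds are optimal. In particular, some equations cannot be derived without first adding $\Omega(N)$ nodes.
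\end{abstract}

\section{Introduction}

Graphical reasoning about quantum processes is useful only while the pictures stay manageable. The diagrams that come from circuits or error-correcting codes are usually sparse, even when the corresponding stabilizer tableaux are dense. The \ZX-calculus \cite{CD} transforms such diagrams by local rules, so one may hope to prove equations between them without ever giving up their sparsity.

The basic guarantee for this kind of reasoning is \emph{completeness}. Backens \cite{B14} proved that every true equation between stabilizer diagrams is derivable, up to non-zero scalars. The result has since been extended to exact scalars and zero diagrams \cite{B15}, and the rules have been reduced to a minimal set \cite{BPW,Stoltz}. There are complete calculi for larger fragments and for other dimensions \cite{JPV,HNW,BC}, and for rewrites that preserve flow or fault tolerance \cite{BP,RKR}.

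Completeness says that a derivation exists, and leaves open what it costs. We consider three costs: the \emph{length}, or number of steps; the \emph{width}, or size of the largest diagram; and the \emph{depth}, or number of rounds when disjoint steps are made simultaneously. They are analogues of the filling functions of a group presentation \cite{Riley}.

The proof in \cite{B14} brings both diagrams into GS-LC form, meaning a graph state followed by local Clifford operators. The standard simplification strategy \cite{DKPW} does the same, using $O(N^3)$ elementary graph operations on a diagram of size $N$ \cite{KW}. This gives cubic length and quadratic width, which are the best bounds we know of for derivations of general stabilizer equations. There are faster ways to \emph{evaluate} stabilizer circuits and diagrams by linear algebra \cite{dBH,PS}, and the tableau of a $t$-gate unitary circuit on $n$ qubits can be computed by $O(tn)$ rewrites of auxiliary diagrams \cite{NK}. These results do not bound the cost of rewriting one given diagram into another.

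Here we strengthen the completeness theorem, for the same fragment and without adding rules. For true equations between diagrams of size at most $N$, we prove the following.
\begin{itemize}
\item There is a derivation of width $O(N)$ and length $O(N^2/\log N)$. If only finitely many rules are allowed, so that fusing large spiders is no longer a single step, the length is $O(N^2)$ (theorem \ref{thm:width}).
\item There is a derivation of depth $O(\log N)$ and polynomial length (theorem \ref{thm:depth}).
\item For every finite sound set of rules, some equations need depth $\Omega(\log N)$ and some need width $(1+\varepsilon)N$. The constant $\varepsilon>0$ does not depend on the rules (theorems \ref{thm:depthlower} and \ref{thm:widthlower}).
\end{itemize}
Thus, for every finite complete set of rules, the worst-case depth is $\Theta(\log N)$ and the worst-case number of additional nodes is $\Theta(N)$.

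The upper bounds use the description of stabilizer diagrams by quadratic forms \cite{DDM} and sums over paths \cite{Amy,Vilmart}. We reduce every equation to one that says a sparse sum is constant. We then change variables in such a way that the form loses some variables and gains no terms. The method of the four Russians \cite{ADKF}, also familiar from CNOT synthesis \cite{PMH}, lets us remove $\Theta(\log N)$ variables for the price of one. The parallel version uses path counting in bialgebras (see e.g.\ \cite{BSZ}) and a theorem of Rafi and Tao on trees \cite{RT}. The lower bound on width uses Pauli webs \cite{Bombin} on a locally sparse graph. Its outline follows the expansion arguments of proof complexity \cite{BW}.

Section \ref{s:stab} collects facts about stabilizer states and quadratic forms, and section \ref{s:zx} defines the calculus and its costs. Section \ref{s:forms} translates diagrams into path sums. The completeness theorems are proved in section \ref{s:complete} and the lower bounds in section \ref{s:lower}. Section \ref{s:example} gives an example on which GS-LC forms are necessarily of quadratic size, and section \ref{s:conclusions} concludes.

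\section{Stabilizer quantum mechanics}\label{s:stab}

\subsection{Stabilizer states and graph states}

We identify a vector on $n$ qubits with its amplitude function $\F^n\to\mathbb{C}$ and do not normalize. A \emph{stabilizer state} is a non-zero vector fixed by $2^n$ signed Pauli products, called its \emph{stabilizers}. The \emph{graph state} $\ket{G}$ of a simple graph $G=(V,E)$ has amplitudes $(-1)^{\sum_{\{u,v\}\in E}x_ux_v}$. For each vertex $v$, it is fixed by $X_v\prod_{u:\{u,v\}\in E}Z_u$.

\begin{thm}[\cite{VdN}]\label{thm:vdn}
Every stabilizer state is a scalar multiple of $U\ket{G}$ for some graph $G$ and some tensor product $U$ of single qubit Clifford unitaries.
\end{thm}

\subsection{Quadratic forms}

\begin{dfn}
A \emph{quadratic form} on a finite set $V$ of variables is a function $Q:\F^V\to\mathbb{Z}_4$ of the shape
\[
Q(z)=\sum_v a_vz_v+2\sum_{u<v}b_{uv}z_uz_v,\qquad a_v\in\{0,1,2,3\},\quad b_{uv}\in\{0,1\}.
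\]
Its \emph{matrix} $B$ is the symmetric matrix over $\F$ with off-diagonal entries $b_{uv}$ and diagonal entries $a_v\bmod 2$. The form is \emph{sparse} if each variable occurs in at most three of the mixed terms $2z_uz_v$. For $R\subseteq V$, the form $Q_R$ is obtained by setting the variables outside $R$ to zero.
\end{dfn}

The function $Q$ determines its coefficients. Since $z\oplus w=z+w-2zw$ for bits, linear substitutions take quadratic forms to quadratic forms, and
\begin{equation}\label{eq:polar}
Q(z+w)=Q(z)+Q(w)+2z^TBw\qquad\text{for all }z,w\in\F^V.
\end{equation}
The next two lemmas are standard linear algebra, arranged for later use.

\begin{lem}\label{lem:gauss}
Let $Q$ be a quadratic form on $X\sqcup Y$, let $K=\ker B_{YY}$, and let $\psi(x)=\sum_y i^{Q(x,y)}$.
\begin{enumerate}
\item[(a)] For each $x$, the number $|\psi(x)|^2$ is $0$ or $2^{|Y|}|K|$.
\item[(b)] If $\psi$ is identically zero, there is a vector $w$ with $Q(x,y+tw)=Q(x,y)+2t$ for all $x$, $y$ and $t\in\F$.
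\item[(c)] If $\psi$ is a non-zero constant, there is a matrix $P$ with $Q(x,y)=Q(0,y+Px)$ for all $x$ and $y$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:polar},
\[
|\psi(x)|^2=\sum_{y,w}i^{Q(x,y+w)-Q(x,y)}=2^{|Y|}\sum_{w\in K}i^{Q(0,w)}(-1)^{x^TB_{XY}w}.
\]
On $K$ the function $Q(0,w)$ is additive, so it equals $2\ell(w)$ for a linear form $\ell$. This proves (a), and shows that $\psi(x)\neq0$ exactly when
\begin{equation}\label{eq:support}
x^TB_{XY}w=\ell(w)\quad\text{for all }w\in K.
\end{equation}
If this linear system in $x$ has no solution, some $w\in K$ has $B_{XY}w=0$ and $\ell(w)=1$. Then (b) follows from \eqref{eq:polar}.

If every $x$ solves \eqref{eq:support}, the columns of $B_{YX}$ lie in $K^\perp$, which is the column space of $B_{YY}$. Choose $P$ with $B_{YY}P=B_{YX}$. Equation \eqref{eq:polar} gives $Q(x,y+Px)=Q(0,y)+Q(x,Px)$, and hence $\psi(x)=i^{Q(x,Px)}\psi(0)$. If $\psi$ is a non-zero constant then $Q(x,Px)=0$, which proves (c).
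\end{proof}

\begin{lem}\label{lem:chain}
For any quadratic form $Q$ on $Y$, there is a chain $\emptyset=R_0\subset R_1\subset\dots\subset R_l=Y$, growing by one or two elements at a time, with the following property. If $R\subset R'$ are any two members and $J=R'\setminus R$, there are a matrix $P$ and a quadratic form $q$ such that
\begin{equation}\label{eq:split}
Q_{R'}(z_R+Pz_J,\,z_J)=Q_R(z_R)+q(z_J).
\end{equation}
In particular, there is an invertible matrix $A$ such that $Q(Az)$ is a sum of forms on disjoint sets of at most two variables.
\end{lem}
\begin{proof}
Start from $R=\emptyset$, and suppose $B_{RR}$ is invertible. Its Schur complement in $B$ is symmetric. If the complement is non-zero, it has a principal submatrix $(1)$ or $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Adding those indices to $R$ keeps $B_{RR}$ invertible. If the complement is zero, then $B$ has rank $|R|$, and we add the remaining indices one at a time.

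For every member $R$ of this chain, $B_{RR}$ and $B_{RY}$ have the same rank. We can therefore solve $B_{RR}P=B_{RJ}$, and \eqref{eq:split} follows from \eqref{eq:polar}. For the last statement, apply \eqref{eq:split} to consecutive members, from the top down.
\end{proof}

The large summand in \eqref{eq:split} is a restriction of $Q$, so it is sparse whenever $Q$ is. Summing out the variables in $J$ directly would leave a Schur complement, which can be dense.

\section{The \ZX-calculus for stabilizer theory}\label{s:zx}

\subsection{Diagrams}

A green spider with $d$ wires and phase $\alpha\in\frac{\pi}{2}\mathbb{Z}$ denotes $\ket{0}^{\otimes d}+e^{i\alpha}\ket{1}^{\otimes d}$. A red spider denotes the same expression with the normalized states $\ket{+},\ket{-}$ in place of $\ket0,\ket1$. The \emph{elementary nodes} are the Hadamard node, the spiders with at most two wires, and the spiders with three wires and phase zero.

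A \emph{diagram} is a network of elementary nodes, of which only the connectivity matters. Its open wire ends are its \emph{legs}. By map-state duality we treat all legs as outputs, so a diagram $D$ with $n$ legs has a \emph{value} $\val{D}:\F^n\to\mathbb{C}$. The value is zero or a stabilizer state. Two diagrams are \emph{equivalent} if they have exactly the same value.

The \emph{size} of a diagram is its number of nodes, plus the number of wires that meet no node. Where other spiders are allowed, each counts as the least number of elementary nodes into which it unfuses. The scalars $0$, $\omega=e^{i\pi/4}$, $\sqrt2$ and $1/\sqrt2$ have fixed diagrams. The last two consist of a green and a red node joined by one wire and by three wires, respectively.

\subsection{Rules and derivations}

A \emph{subdiagram} is obtained by cutting wires at finitely many points and keeping some of the connected pieces. A \emph{rule} is a pair of diagrams with the same legs. A \emph{step} replaces an occurrence of either side of a rule by the other side. A set of rules is \emph{sound} if the two sides of each rule are equivalent, and \emph{complete} if any two equivalent diagrams are connected by steps. All sets of rules in this paper are sound. Complete sets are given in \cite{B15,BPW}.

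A set of rules has the \emph{full spider rule} if it allows spiders of all arities and fuses any two adjacent spiders of the same colour in one step, as in \cite{B14,B15}. A finite set of rules is understood to be written in elementary nodes. We never count a derived rule such as local complementation, which can change quadratically many edges, as a single step.

\begin{dfn}
A \emph{round} consists of simultaneous steps on disjoint subdiagrams, and a \emph{derivation} is a sequence of rounds. Its \emph{length} is the total number of steps, its \emph{depth} is the number of rounds, and its \emph{width} is the largest size of a diagram in it.
\end{dfn}

\subsection{Local steps}

A \emph{local step} replaces a subdiagram of size at most $c_0$ by an equivalent one of size at most $c_0$. Here $c_0$ is an absolute constant, large enough for the bounded identities used below.

\begin{lem}\label{lem:local}
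Fix a complete set of rules. Any derivation by local steps can be turned into a derivation by these rules, with length, width and depth multiplied by at most a constant.
\end{lem}
\begin{proof}
There are finitely many equations between diagrams of size at most $c_0$. Fix a derivation of each, and use it in place of the local step. Derivations inside disjoint subdiagrams can run simultaneously.
\end{proof}

This is our only use of earlier completeness results. If the endpoints of a derivation are non-zero, then so are both sides of each local step. For non-zero diagrams, our upper bounds therefore also hold for the original rules of \cite{B14}, with scalars ignored as they are there.

\section{Quadratic forms in the \ZX-calculus}\label{s:forms}

\subsection{Path sums}

\begin{dfn}
A \emph{path sum} consists of Boolean variables, each either \emph{free} or \emph{summed}, and a multiset of factors of three kinds:
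\begin{itemize}
\item \emph{phases} $i^z$ and $(-1)^{zz'}$;
\item \emph{constraints} $[z\oplus z'\oplus z''=0]$, which take the value 1 or 0;
\item \emph{constants} $0$, $\omega$, $\sqrt2$ and $1/\sqrt2$.
\end{itemize}
The variables in a factor may coincide, so $[z=0]$ is a constraint. The \emph{value} is the product of the factors, summed over the summed variables. The \emph{size} is the number of variables plus the number of factors. For a quadratic form $Q$, we write $\langle Q\rangle$ for the path sum with $a_v$ copies of $i^{z_v}$ and $b_{uv}$ copies of $(-1)^{z_uz_v}$.
\end{dfn}

A path sum is drawn as follows. The factor $i^z$ is a green node with one wire and phase $\pi/2$. The factor $(-1)^{zz'}$ is a Hadamard node and a constraint is a red node with three wires, each accompanied by a scalar $\sqrt2$.

A variable with $d$ occurrences is a rooted binary tree of green nodes, whose $d$ leaves are attached to those occurrences. For $d=0$ the tree is a green node with one wire. The root wire is a leg if the variable is free, and otherwise ends in a green node with one wire. In the \emph{standard diagram}, every tree is shaped like a binary heap: all levels are full except the last, which is filled from the left. Alternatively, each tree can be fused into a single spider.

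\begin{lem}\label{lem:translate}
A diagram of size $N$ can be rewritten, by $O(N)$ local steps in $O(1)$ rounds, into the standard diagram of $\langle Q\rangle$ together with $O(N)$ non-zero constants, where $Q$ is sparse and has $O(N)$ variables.
\end{lem}
\begin{proof}
Put a green identity node on each wire that meets no node. Assign a variable to each wire, free if the wire is a leg. As functions of the variables $z_1,\dots,z_d$ on their wires, green and red spiders of phase $a\pi/2$ have the respective values
\[
2^{-d}\sum_{u,p_1,\dots,p_d}i^{au}(-1)^{\sum_jp_j(u+z_j)}
\qquad\text{and}\qquad
2^{-d/2}\sum_u i^{au}(-1)^{u\sum_jz_j}.
\]
A Hadamard node has value $2^{-1/2}(-1)^{z_1z_2}$. Replace all nodes by these path sums in one round. Each variable then occurs in at most three mixed terms.

It remains to reshape the trees and to cancel repeated factors. Each such adjustment is a local step overlapping boundedly many others, so $O(1)$ rounds suffice.
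\end{proof}

\subsection{Equivalence transformations of path sums}

We use five kinds of \emph{moves}, each in both directions. All of them preserve the value.

\medskip\noindent\textbf{Definition}: Introduce a new summed variable $z$ together with $[z=0]$, or together with $[z\oplus z'\oplus z''=0]$ for existing variables $z',z''$.

\medskip\noindent\textbf{Consequence}: Introduce a constraint that is implied by at most three existing ones.

\medskip\noindent\textbf{Expansion}: In the presence of $[z\oplus z'\oplus z''=0]$, make one of the replacements
\[
i^z\ \mapsto\ i^{z'}\,i^{z''}(-1)^{z'z''},\qquad (-1)^{zu}\ \mapsto\ (-1)^{z'u}(-1)^{z''u}.
\]
In the presence of $[z=0]$, delete a phase that contains $z$.

\medskip\noindent\textbf{Cancellation}: Delete four copies of $i^z$, delete two copies of $(-1)^{zz'}$, or replace $(-1)^{zz}$ by $i^zi^z$.

\medskip\noindent\textbf{Evaluation}: Take a part of the path sum that has at most two variables, all summed, and at most twelve factors, and that shares no variable with the rest. Replace it by another such part with the same value.

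\medskip
Cancellations turn any product of phases that equals $i^Q$ into $\langle Q\rangle$. By lemma \ref{lem:gauss}(a), a non-zero sum $\sum_zi^{q(z)}$ over at most two variables is a Gaussian integer of squared modulus $2^b$ with $b\le4$. It therefore equals $\omega^a\sqrt2^{\,b}$ with $0\le a<8$, and one evaluation replaces it by constants.

\begin{lem}\label{lem:move}
A move on a path sum of size at most $m$ can be carried out on its standard diagram by $O(\log m)$ local steps. If each variable is a single spider, it can be carried out by one local step and $O(1)$ uses of the full spider rule. In both cases the width is $O(m)$.
\end{lem}
\begin{proof}
A move involves boundedly many factors and variables. With single spiders, unfuse from each of these variables a small spider carrying the relevant occurrences. The move is now a local step, after which we fuse again.

In a standard diagram, one reassociation of two adjacent green nodes moves a leaf past a branching. A leaf can thus be moved anywhere in its tree by $O(\log m)$ local steps. Bring the relevant leaves next to the roots, filling each gap with the last leaf of the heap. Make the move as one local step. Then send the resulting occurrences to the next free positions of their heaps.
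\end{proof}

\begin{lem}\label{lem:single}
Let $z$ be a summed variable with $d$ occurrences, all in phases, and let $u$ be another variable. In $O(d+1)$ moves, we can substitute $z\oplus u$ for $z$ and expand the resulting phases.
\end{lem}
\begin{proof}
Define a new variable $z'$ by $[z\oplus z'\oplus u=0]$, and expand every phase containing $z$. Now $z$ occurs only in the constraint, so both can be deleted by a reversed definition. Rename $z'$ as $z$.
\end{proof}

\subsection{Reduction to diagrams with constant value}

Let $\mathbf 1_n$ consist of $n$ green nodes, each with one leg and phase zero. Its value is identically 1. Let $\mathbf 0_n$ be $\mathbf 1_n$ together with the scalar $0$. To \emph{trivialize} a diagram whose value is identically 1 or identically 0 is to rewrite it into $\mathbf 1_n$ or $\mathbf 0_n$, respectively.

\begin{lem}\label{lem:reduce}
Two equivalent diagrams of size at most $N$ are connected by two trivializations, used forwards or backwards, and $O(N)$ further local steps in $O(1)$ rounds. The diagrams being trivialized and their contexts have size $O(N)$.
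\end{lem}
\begin{proof}
If the diagrams $D_1,D_2$ are zero, trivialize both. Otherwise take $U$ from theorem \ref{thm:vdn} and insert $UU^\dagger$ on the legs of each diagram. It suffices to connect $U^\dagger D_1$ with $U^\dagger D_2$, so we may assume that all amplitudes have the same non-zero modulus. By lemmas \ref{lem:translate} and \ref{lem:gauss}(a), its square is $2^j$ for an integer $j$ with $|j|=O(N)$.

Write $D\cdot D'$ for the diagram that joins corresponding legs of $D$ and $D'$ by green nodes with three wires. Its value is the pointwise product. Let $D^-$ be $D_2$ with all phases negated, together with constants of product $2^{-j}$. Both $D^-\cdot D_2$ and $D_1\cdot D^-$ have value identically 1. The derivation is
\[
D_1\ \to\ D_1\cdot\mathbf 1_n\ \to\ D_1\cdot(D^-\cdot D_2)\ \to\ (D_1\cdot D^-)\cdot D_2\ \to\ \mathbf 1_n\cdot D_2\ \to\ D_2 .
\]
The second and fourth arrows are the trivializations. Each of the others is one round of $n=O(N)$ local steps.
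\end{proof}

\begin{lem}\label{lem:zero}
A diagram of size $m$ that contains the scalar $0$ can be trivialized by $O(m)$ local steps, in width $O(m)$ and depth $O(\log m)$.
\end{lem}
\begin{proof}
Put an identity node on each wire that meets no node. Duplicate the zero repeatedly until there is a copy for every other node. A node together with a zero is equivalent to a zero together with a separate green node terminating each of its wires. Make all these replacements at once. What remains is $\mathbf 1_n$, some zeros, and $O(m)$ closed pieces with two nodes each. Absorb the closed pieces into the zeros, and merge the zeros in pairs.
\end{proof}

\section{Completeness}\label{s:complete}

\subsection{Substitution in linear width}

The following lemma detaches $\Theta(\log N)$ variables from a sparse form in $O(N)$ moves.

\begin{lem}\label{lem:block}
Let $Q$ be a sparse form on a set $V$ of $O(N)$ free or summed variables. Let $J\subseteq V$ have at most $k=\lfloor\frac14\log_2N\rfloor+2$ elements. For each summed $v\notin J$, let $f_v$ be a linear form in $z_J$. Suppose that substituting $z_v\oplus f_v(z_J)$ for all these $z_v$ turns $Q$ into
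\[
Q'(z)=Q_{V\setminus J}(z_{V\setminus J})+q(z_J)
\]
for some form $q$. Then $\langle Q\rangle$ can be turned into $\langle Q'\rangle$ by $O(N)$ moves, through path sums of size $O(N)$.
\end{lem}
\begin{proof}
Note that $k^24^k=O(N)$.

\emph{Building a table.} We introduce a variable $t_f$ for each linear form $f$ in $z_J$, together with all the constraints
\[
C(f,g)=[\,t_f\oplus t_g\oplus t_{f+g}=0\,].
\]
For the coordinate forms, $t_f$ is the existing variable of $J$. The other $t_f$ are new and summed.

Begin with $t_0$ and $[t_0=0]$. Suppose the table has been built for the span $L$ of some coordinates, and let $e$ be another coordinate. For each non-zero $f\in L$, define $t_{f+e}$ by $C(f,e)$. The constraint $C(0,e)$ follows from $[t_0=0]$. Every other new constraint has the form $C(f+e,g+e)$ with $f,g\in L$, and follows from $C(f,e)$, $C(g,e)$ and $C(f,g)$. The whole table takes $O(4^k)$ moves.

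\emph{Substituting.} For each summed $v\in V\setminus J$ in turn, substitute $z_v\oplus t_{f_v}$ for $z_v$ by lemma \ref{lem:single}. Each original phase gives rise to at most four phases, and each variable of $V\setminus J$ keeps a bounded number of occurrences. This takes $O(N)$ moves. The phases are now those of $\langle Q_{V\setminus J}\rangle$, mixed phases $(-1)^{z_vt_f}$ with $v\in V\setminus J$, and phases in the table variables alone.

\emph{Removing the mixed phases.} Using $C(f,g)$, one move replaces $(-1)^{z_vt_f}(-1)^{z_vt_g}$ by $(-1)^{z_vt_{f+g}}$. After $O(N)$ moves, each $v\in V\setminus J$ has at most one mixed phase $(-1)^{z_vt_g}$. When every $t_f$ is read as $f(z_J)$, the product of all the phases is $i^{Q'}$. Since $Q'$ has no term joining $v$ to $J$, we must have $g=0$. Delete the phase using $[t_0=0]$.

\emph{Removing the table.} Cancel repeated phases in the table variables. This takes $O(N)$ moves and leaves $O(4^k)$ such phases. Expand each into phases in $z_J$, at a cost of $O(k^2)$ moves each, and cancel again. The result is $\langle q\rangle$. The new variables now occur in no phase, so the construction of the table can be reversed.

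We have made $O(N)$ moves, each of which changes the size by $O(1)$.
\end{proof}

\subsection{Completeness in linear width}

\begin{thm}\label{thm:width}
Fix a complete set of rules. Any two equivalent stabilizer diagrams of size at most $N$ are connected by a derivation of width $O(N)$ and length $O(N^2)$. If the set has the full spider rule, there is a derivation of width $O(N)$ and length $O(N^2/\log N)$.
\end{thm}
\begin{proof}
By lemmas \ref{lem:reduce} and \ref{lem:translate}, it suffices to trivialize a path sum made of $\langle Q\rangle$ and $O(N)$ non-zero constants, where $Q(x,y)$ is sparse with $O(N)$ free variables $x$ and summed variables $y$. We use $O(N^2/\log N)$ moves, through path sums of size $O(N)$. Lemmas \ref{lem:move} and \ref{lem:local} then give both statements.

Suppose first that the value is zero. Introduce a summed variable $t$ together with two constants $1/\sqrt2$. Apply lemma \ref{lem:block} with $J=\{t\}$ and the substitution $y\mapsto y+tw$ from lemma \ref{lem:gauss}(b). This produces the separate sum $\sum_t(-1)^t$, which evaluates to $0$. Lemma \ref{lem:zero} finishes this case in $O(N)$ more steps, after unfusing the spiders if necessary.

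Now suppose that the value is identically 1. Let $k$ be as in lemma \ref{lem:block}.

\emph{The free variables.} By lemma \ref{lem:gauss}(c), $Q(x,y)=Q(0,y+Px)$. Let $J$ be a set of at most $k$ free variables and $P_J$ the corresponding columns of $P$. Substituting $y+P_Jx_J$ for $y$ has the same effect on $Q$ as setting $x_J=0$. Lemma \ref{lem:block} therefore deletes every phase that contains a variable of $J$. The new form is sparse and satisfies the same identity with the remaining columns of $P$. After $O(N/k)$ such stages, the free variables occur in no factor.

\emph{The summed variables.} Take the chain of lemma \ref{lem:chain} for the remaining form. Descend it in stages that each remove a set $J$ of $k-1$ or $k$ variables, except that the last set may be smaller. By \eqref{eq:split}, lemma \ref{lem:block} applies at each stage. It leaves a restriction of $Q$ and a separate sum $\langle q\rangle$ on $J$.

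We evaluate $\langle q\rangle$ before the next stage. By lemma \ref{lem:chain}, an invertible change of variables splits $q$ into forms on at most two variables. This change is a product of $O(k^2)$ substitutions of the kind in lemma \ref{lem:single}. Each takes $O(k)$ moves, including the subsequent cancellations. Evaluating the pieces leaves $O(k)$ constants.

\emph{The constants.} At the end we have $\mathbf 1_n$ and $O(N)$ constants of product 1. So $\sqrt2$ and $1/\sqrt2$ occur equally often, and the number of factors $\omega$ is a multiple of eight. Delete them in pairs and in groups of eight, respectively.

In total there are $O(N/\log N)$ stages of $O(N)$ moves each. Between stages, the path sum consists of a restriction of $Q$ and $O(N)$ constants. Its size is therefore $O(N)$ throughout.
\end{proof}

\subsection{Substitution in logarithmic depth}

To work in parallel, we need to rearrange many leaves of a tree at once. A \emph{Whitehead move} contracts an interior edge of a binary tree and splits the resulting vertex in another way. On a tree of green nodes, this is a local step.

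\begin{thm}[{\cite[Theorem 3.1]{RT}}]\label{thm:rt}
Any two rooted binary trees with the same $m$ labelled leaves are connected by $O(\log m)$ rounds of Whitehead moves, where the moves in each round are made on edges that share no vertex.
\end{thm}

We also need a slightly more general kind of diagram than a product of phases.

\begin{dfn}
A \emph{network} is a directed acyclic diagram built from the following parts:
\begin{itemize}
\item \emph{sources}, each of which is a leg or the state $\ket0+\ket1$;
\item \emph{copiers} $\ket z\mapsto\ket{z,z}$ and \emph{adders} $\ket{z,z'}\mapsto\ket{z\oplus z'}$;
\item \emph{sinks}, namely discards $\ket z\mapsto1$, unary phases $\ket z\mapsto i^z$ and binary phases $\ket{z,z'}\mapsto(-1)^{zz'}$.
\end{itemize}
Its \emph{height} is the largest number of copiers and adders on a directed path. It is \emph{sorted} if no adder feeds a copier.
\end{dfn}

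A network of height $h$ with $O(N)$ sources has size $O(2^hN)$, since every part can be reached from a source. In a sorted network, each source feeds a tree of copiers, and each input of a sink is fed by its own tree of adders. Either tree may be just a wire.

\begin{lem}\label{lem:sort}
A network of height $h$ can be sorted in at most $h$ rounds of local steps. This preserves the number of copiers and the number of adders on each path from a source to an input of a sink.
\end{lem}
\begin{proof}
The bialgebra law replaces an adder feeding a copier by two copiers feeding two adders. An adder has one output and a copier has one input, so all occurrences of this pattern are disjoint. In each round, rewrite all of them.

The paths before and after a round correspond bijectively. Record a path as a word in the letters $\mathsf A$ for adder and $\mathsf C$ for copier. A round replaces every occurrence of $\mathsf{AC}$ by $\mathsf{CA}$. We claim that, from round $j$ onwards, the $j$-th $\mathsf C$ moves left in every round until it reaches position $j$. This follows by induction: the preceding $\mathsf C$ has either arrived already, or moved in the previous round and left an $\mathsf A$ behind it. If the word has $p$ letters $\mathsf C$, each of them moves at most $h-p$ times. So all have arrived after $h$ rounds.
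\end{proof}

\begin{lem}\label{lem:parallel}
Let $Q$ be any quadratic form on $O(N)$ variables, and let $Y$ be a set of summed variables. For $v\in Y$, let $f_v$ be a linear form in the variables outside $Y$. Let $Q'$ result from substituting $z_v\oplus f_v$ for each such $z_v$. Then the standard diagrams of $\langle Q\rangle$ and $\langle Q'\rangle$ are connected by polynomially many local steps in $O(\log N)$ rounds.
\end{lem}
\begin{proof}
The standard diagram of $\langle Q\rangle$ is a network of height $O(\log N)$, with one source for each variable. We first insert the substitution.

Give each variable outside $Y$ one discarded copy for each $f_v$ in which it occurs. This takes $O(\log N)$ rounds, since a discard is equivalent to a copier feeding two discards. Two discards are also equivalent to an adder feeding a discard. So in $O(\log N)$ more rounds, each non-zero $f_v$ is computed by a balanced tree of adders and then discarded. Replace this discard and the source of $z_v$ using the identity
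\[
\Bigl(\sum_z\ket z\Bigr)\Bigl(\sum_f\langle f|\Bigr)=\sum_{z,f}\ket{z\oplus f}\langle f|.
\]
The right hand side is a source feeding an adder. We now have a network of height $O(\log N)$ that computes $i^{Q'}$ as a function of the values at its sources. No later step touches a source, so this function is preserved.

Next we remove the adders in three passes, sorting the network before each pass. Each pass works backwards through trees of adders, one level per round.
\begin{enumerate}
\item Write each unary phase as the gate $S=\mathrm{diag}(1,i)$ followed by a discard. Move the $S$ gates backwards through the adders using $i^{z\oplus z'}=i^zi^{z'}(-1)^{zz'}$, where the last factor is realised by two copiers and a binary phase. When an $S$ gate reaches a leaf of its tree of adders, replace it by a copier with a unary phase on one output. Now no adder precedes a unary phase.
\item Remove the tree of adders on the first input of each binary phase, using $(-1)^{(z\oplus z')u}=(-1)^{zu}(-1)^{z'u}$. Each step puts a copier on the second input. Now no adder precedes a first input.
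\item Do the same for the second inputs, and replace each adder that feeds a discard by two discards. The new copiers lie on first inputs, so no adder remains.
\end{enumerate}
Each pass turns height $h$ into height at most $2h+1$. By lemma \ref{lem:sort}, all of this takes $O(\log N)$ rounds, and the size stays polynomial.

We are left with trees of copiers attached to sinks, and it remains to cancel phases. First treat the factors $(-1)^{zz}$, and then disjoint pairs of equal binary phases and disjoint quadruples of equal unary phases. Each time, use theorem \ref{thm:rt} to make the leaves belonging to each group into a subtree of each tree concerned. All groups can then be rewritten in one round, with discards replacing the deleted phases.

Finally, use theorem \ref{thm:rt} to collect the discards of each tree in a balanced subtree next to the root, with the other leaves in heap shape. Remove the discards level by level. The result is the standard diagram of $\langle Q'\rangle$.
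\end{proof}

\subsection{Completeness in logarithmic depth}

\begin{thm}\label{thm:depth}
Fix a complete set of rules. Any two equivalent stabilizer diagrams of size at most $N$ are connected by a derivation of depth $O(\log N)$ and length $N^{O(1)}$.
\end{thm}
\begin{proof}
As before, it suffices to trivialize $\langle Q\rangle$ with its constants by local steps. If the value is zero, argue as for theorem \ref{thm:width}, using lemma \ref{lem:parallel} for the substitution.

Suppose the value is identically 1. By lemmas \ref{lem:gauss}(c) and \ref{lem:parallel}, the substitution $y\mapsto y+Px$ replaces $Q(x,y)$ by $Q_0(y)=Q(0,y)$. Let $A$ be the invertible matrix that lemma \ref{lem:chain} gives for $Q_0$. In one round, introduce a vector $u$ of as many new summed variables as there are in $y$, each with two constants $1/\sqrt2$. Apply lemma \ref{lem:parallel} to $y\mapsto y+Au$ and then to $u\mapsto u+A^{-1}y$. The form changes as follows:
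\[
Q_0(y)\ \mapsto\ Q_0(y+Au)\ \mapsto\ Q_0(Au).
\]
The diagram now consists of $\mathbf 1_n$ and disjoint closed pieces with at most two variables each. One round evaluates these pieces, and one more cancels the constants.
\end{proof}

\section{Lower bounds}\label{s:lower}

In this section the set of rules is finite and sound. It need not be complete.

\subsection{Logarithmic depth is necessary}

\begin{thm}\label{thm:depthlower}
Let $D$ be the state $\ket0$ feeding a tree of copiers with $n$ legs, and let $D'$ consist of $n$ separate states $\ket0$. These diagrams are equivalent and have size $O(n)$. For any finite set of rules, every derivation between them has depth $\Omega(\log n)$.
\end{thm}
\begin{proof}
Let $c\ge2$ bound the number of legs of a rule. Call a set of points on the wires of a diagram \emph{sufficient} if cutting the wires there, and joining all the loose ends by a suitable tensor, gives the value $\ket1^{\otimes n}$. In $D$, one point on the root wire is sufficient.

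Given a sufficient set, consider a round. Whenever a replaced subdiagram contains points of the set, exchange them for points on all its legs. The new set is sufficient after the round. Indeed, each replacement has non-zero value, so some linear functional sends it to 1. The new tensor consists of these functionals, the old tensor, and the old subdiagrams concerned.

After $r$ rounds there is thus a sufficient set of at most $c^r$ points. A sufficient set for $D'$ has a point on each of its $n$ output wires, so $c^r\geq n$.
\end{proof}

\subsection{A locally sparse diagram}

For the bound on width, we construct a diagram in which every small region is so rigid that changing it costs a constant fraction of its size. Fix
\[
\eta=1/2000,\qquad M=3000,\qquad g=6M^2 .
\]

\begin{lem}\label{lem:graph}
There is a constant $0<\delta<1/10$ such that, for all large even $m$, there is a diagram $\Gamma$ with the following properties.
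\begin{itemize}
\item It has $m/2$ green and $m/2$ red nodes, each with three wires, and it has $O(1)$ legs.
\item Adjacent nodes have different colours, and every cycle has more than $g$ nodes.
\item Any $s\le\delta m$ nodes have at most $(1+\eta)s$ wires between them.
\end{itemize}
\end{lem}
\begin{proof}
Join the green nodes to the red nodes by three independent uniformly random perfect matchings. For $s\le m/4$, let $q=\lfloor(1+\eta)s\rfloor+1$. The probability that some $s$ nodes have at least $q$ wires between them is at most
\[
\binom ms\binom{3s}{q}\Bigl(\frac{4s}m\Bigr)^q\le(32e)^s\Bigl(\frac{4s}m\Bigr)^{q-s}\le\Bigl(\frac{\kappa s}m\Bigr)^{q-s},\qquad\text{where }\kappa=4(32e)^{1/\eta}.
\]
Take $\delta=1/(2\kappa)$. For $s\le\delta m$ the bound is at most $\min(2^{-\eta s},\kappa s/m)$, so its sum over $s$ tends to zero.

For fixed $j$, the expected number of cycles of length $2j$ is at most $(m/2)^{2j}3^{2j}(m/2-2j)^{-2j}=O(1)$. By Markov's inequality, some outcome has the last property and only $O(1)$ cycles of length at most $g$. Cut one wire in each of those cycles.
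\end{proof}

For a set $S$ of nodes, let $\Gamma[S]$ be the subdiagram consisting of these nodes and the wires between them. All other wires at these nodes become legs. The value of $\Gamma[S]$ is a positive multiple of the indicator function of a linear subspace $L$. The subspace consists of the assignments to the legs that extend to all wires, with equal values at each green node and even parity at each red node.

For a set $A$ of legs, write $Z_A=\prod_{a\in A}Z_a$ and $X_A=\prod_{a\in A}X_a$. Then $X_A$ is a stabilizer exactly when $A\in L$, and $Z_A$ is a stabilizer exactly when $A\in L^\perp$.

Following \cite{Bombin}, a \emph{$Z$-web} is a set of wires that contains zero or three wires at each red node and zero or two at each green node. An \emph{$X$-web} is defined with the colours exchanged. A parity vanishes on all solutions of a homogeneous linear system exactly when it is a sum of the equations. Hence $Z_A$ is a stabilizer exactly when $A$ is the set of legs of a $Z$-web. The same holds for $X$, by colour symmetry.

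\begin{lem}\label{lem:web}
Let $|S|\le\delta m$. The following hold in $\Gamma[S]$, and also with the colours and the letters $X,Z$ exchanged.
\begin{enumerate}
\item[(a)] A $Z$-web with $w$ legs meets at most $6w$ nodes.
\item[(b)] No $Z_a$ is a stabilizer. If $Z_aZ_b$ is a stabilizer, then one green node carries both $a$ and $b$.
\item[(c)] A $Z$-web with three legs meets exactly one red node. Each wire of that node is a leg of the web, or leads to a green node carrying a leg of the web.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose the web meets $p$ red and $q$ green nodes and has $e$ internal wires. Counting wire ends gives $3p+2q=2e+w$, $e\le3p$ and $2q\le e+w$. Hence $p+q\le(5p+w)/2$. Since $e\le(1+\eta)(p+q)$,
\[
w\ge p-2\eta(p+q)\ge(1-5\eta)p-\eta w.
\]
So $p\le2w$ and $p+q\le6w$, which is (a).

A web with at most three legs is therefore a forest. Each of its components has $e=p+q-1$, and thus $w=p+2$. As green nodes are never adjacent, (b) and (c) follow.
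\end{proof}

\begin{lem}\label{lem:factor}
Let $|S|\le\delta m$. Suppose $\val{\Gamma[S]}$ is a tensor product of a state on a set $A$ of legs and a state on the other legs, where $1\le|A|\le M$. Then $A$ contains all the legs of some component of $\Gamma[S]$ that is a tree. In particular, $|A|\geq3$.
\end{lem}
\begin{proof}
We use induction on $|A|$. Neither $L$ nor $L^\perp$ contains a vector of weight one, so each contains a vector whose support includes any given leg $a\in A$. By the factorization, these vectors can be taken inside $A$. For each $a\in A$, we can thus choose a web that has all its legs in $A$ and contains all three wires of the node carrying $a$.

The union of these webs meets at most $6M^2$ nodes, so it is a forest. Take a node $u$ of this forest with at most one internal wire in the union. It has at least two wires in the union, so it carries a leg of $A$. Then all three of its wires are in the union, so it carries at least two legs of $A$. If it carries three, it is the required component.

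Otherwise $u$ is an injective linear map from its internal wire $w$ to two legs $a,b\in A$. Applying a left inverse shows that $\val{\Gamma[S\setminus\{u\}]}$ factorizes over the smaller set $(A\setminus\{a,b\})\cup\{w\}$. By induction, this set contains the legs of a tree component. If $w$ is one of those legs, add $u$ to the component.
\end{proof}

\subsection{Linear growth is necessary}

\begin{dfn}
A \emph{patch} for a diagram $D$ is a pair $(S,E)$ such that $E$ is equivalent to $\Gamma[S]$, and $D$ is obtained from $\Gamma$ by replacing $\Gamma[S]$ with $E$. Let $\sigma(D)$ be the least $|S|$ over all patches for $D$. A patch attaining this number is \emph{minimal}.
\end{dfn}

Every diagram equivalent to $\Gamma$ has a patch, with $S$ the set of all nodes. Suppose $E$ and $\Gamma[S]$ contain identical non-empty pieces attached to the same legs. Suppose also that the other wires leaving the piece are internal in $\Gamma[S]$, and that the piece is an injective map from those wires to the legs. Then the piece can be cancelled from both diagrams, which gives a smaller patch. We call this \emph{peeling}.

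A node of $E$ with three wires is a \emph{spine node} if it carries exactly one leg, and a \emph{fork} if it carries at least two.

\begin{lem}\label{lem:spine}
If $(S,E)$ is a minimal patch with $|S|\le\delta m$, then $E$ has no path of $40$ distinct spine nodes.
\end{lem}
\begin{proof}
Suppose there is such a path, and divide it into maximal runs of one colour. Any two legs $a,b$ of a green run give a stabilizer $Z_aZ_b$. By lemma \ref{lem:web}(b), if the run has several legs then one green node of $\Gamma[S]$ carries them all. The same applies to red runs. So each run has at most three nodes, and there are at least 14 runs.

Let $A_1,\dots,A_{14}$ be the sets of legs of the first 14 runs. If run $j$ is red and $2\le j\le13$, then the parity constraints of that run give the stabilizers
\begin{equation}\label{eq:run}
Z_a\,Z_{A_j}\,Z_{a'}\qquad(a\in A_{j-1},\ a'\in A_{j+1}).
\end{equation}
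A green run gives the same stabilizers with $X$ in place of $Z$.

\emph{Shortening the runs.} Suppose run $j$, with $3\le j\le12$, has several nodes. By symmetry assume it is green, and let $u$ be the green node of $\Gamma[S]$ carrying $A_j$. Fix $a\in A_j$. By \eqref{eq:run} for runs $j-1$ and $j+1$, there are two $Z$-webs in $\Gamma[S]$ whose only common leg is $a$, and which contain no other leg of $A_j$. Each web has two wires at $u$. Hence $|A_j|=2$ and both webs contain the third wire of $u$. This wire must then be internal.

Remove $u$ from $S$, and replace run $j$ by a single green node with one leg. The two new diagrams are equivalent, because copying the new leg recovers the old values and copying is injective. The new leg is carried by nodes of \emph{different} colours in the two diagrams.

Repeat this until runs $3,\dots,12$ are single nodes, with legs $a_3,\dots,a_{12}$. Call the resulting diagrams $E^*$ and $\Gamma[S^*]$. A removed node carries only the two legs of the run being shortened, so a difference of colours, once created, persists.

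\emph{Comparing colours.} We claim that for $6\le j\le10$, the nodes carrying $a_j$ in $E^*$ and in $\Gamma[S^*]$ have the same colour. Suppose, by symmetry, that the first is green and the second is a red node $u$. By \eqref{eq:run}, there are $Z$-webs with legs $\{a_{j-2},a_{j-1},a_j\}$ and $\{a_j,a_{j+1},a_{j+2}\}$.

Both webs contain all the wires of $u$, so its two wires other than $a_j$ are internal. By lemma \ref{lem:web}(c), each leads to a green node that carries one of $a_{j-2},a_{j-1}$ and one of $a_{j+1},a_{j+2}$. Thus $Z_{a_{j-1}}Z_{a_l}$ is a stabilizer for some $l\in\{j+1,j+2\}$. But it anticommutes with the stabilizer $X_{a_{j-3}}X_{a_{j-2}}X_{a_{j-1}}$ of $E^*$. This proves the claim. In particular, runs $6,\dots,10$ were not shortened.

\emph{Peeling.} Let $u_j$ be the node of $\Gamma[S^*]$ carrying $a_j$. For $j=7,8,9$, apply lemma \ref{lem:web}(c) to the stabilizer on $a_{j-1},a_j,a_{j+1}$. Since the colours agree, the other two wires of $u_j$ lead to $u_{j-1}$ and $u_{j+1}$. As $\Gamma$ has no short cycles, $u_6,\dots,u_{10}$ is a path.

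The nodes $u_7,u_8,u_9$ therefore form the same piece in $\Gamma[S]$ as runs $7,8,9$ do in $E$, and its two outer wires are internal. Up to a scalar and an exchange of colours, this piece is the injective map $\ket{y,y'}\mapsto\ket{y,\,y\oplus y',\,y'}$. It can be peeled, contradicting minimality.
\end{proof}

\begin{prop}\label{prop:rigid}
If $(S,E)$ is a minimal patch with $s=|S|\le\delta m$, then $E$ has at least $1.006\,s$ nodes.
\end{prop}
\begin{proof}
Let $\Gamma[S]$ have $b$ legs and $\tau$ tree components. A tree with $s'$ nodes has $s'+2$ legs. Any other component with $s'$ nodes has at least $3s'-2(1+\eta)s'$ legs. Hence
\begin{equation}\label{eq:legs}
(1-2\eta)s+2\tau\le b\le3s.
\end{equation}
We count only the components of $E$ that have legs. By lemma \ref{lem:factor}, each has at least three legs, and at most $\tau$ of them have $M$ or fewer. So there are at most $\tau+b/M$ such components.

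By lemma \ref{lem:web}(b), the legs of a fork of $E$ are carried by a single node of $\Gamma[S]$ of the same colour. If that node had an internal wire, or if the fork had three legs, the fork could be peeled. So each fork has exactly two legs and corresponds to an isolated node of $\Gamma[S]$. Different forks correspond to different nodes, so there are at most $\tau$ forks.

Now take a component of $E$ with $n'$ nodes, $b'\geq3$ legs and $h$ forks. We claim that
\begin{equation}\label{eq:component}
\tfrac{119}{120}\,n'\ge b'-1-h.
\end{equation}
Let $k$ be the number of its nodes that are not spine nodes. If $k=0$, the component is a cycle with $n'=b'\le39$ by lemma \ref{lem:spine}, and the claim holds. Otherwise its spine nodes form at most $3k/2$ paths of at most 39 nodes each, so $n'\le60k$.

Let $t$ be the number of nodes with fewer than three wires. A connected diagram with $b'$ legs has at least $b'-2$ nodes with three wires, so
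\[
n'\ge b'-2+t.
\]
Each of the $t$ small nodes carries at most one leg, so $b'\le(n'-k)+t+2h$. That is,
\[
n'\ge b'+k-t-2h.
\]
Averaging the two inequalities gives $n'\ge b'-1-h+k/2$. Since $k/2\ge n'/120$, the claim follows.

Sum \eqref{eq:component} over the components and use \eqref{eq:legs}. The number of nodes of $E$ is at least
\[
\tfrac{120}{119}\bigl(b-b/M-2\tau\bigr)\ge\tfrac{120}{119}\bigl(1-2\eta-3/M\bigr)s=\tfrac{120}{119}\cdot0.998\,s\ge1.006\,s.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:widthlower}
There is an absolute constant $\varepsilon>0$ with the following property. For every finite sound set of rules and all sufficiently large $N$, there are equivalent phase-free diagrams of size at most $N$ such that every derivation between them has width at least $(1+\varepsilon)N$.
\end{thm}
\begin{proof}
Take $\Gamma$ from lemma \ref{lem:graph}. Each red node is $1/\sqrt2$ times a parity constraint, and the values at the green nodes determine the values on all internal wires. So $\val\Gamma$ is $2^{j-m/4}$ times the indicator function of a subspace on $O(1)$ legs, for some $0\le j\le m/2$. Let $\Gamma'$ consist of a bounded phase-free diagram for this indicator function and at most $m/2$ scalars $\sqrt2^{\,\pm1}$, chosen so that $\Gamma'$ is equivalent to $\Gamma$. Its size is at most $m+O(1)$. Choose $m=N-O(1)$ so that both diagrams have size at most $N$.

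Clearly $\sigma(\Gamma)=0$. The diagram $\Gamma'$ has at most $m/2+O(1)$ pairs of adjacent nodes. After any $\delta m$ nodes of $\Gamma$ are removed, at least $3m/2-3\delta m-O(1)$ such pairs remain. Hence $\sigma(\Gamma')>\delta m$.

One step increases $\sigma$ by at most a constant that depends only on the rules. To see this, take a patch $(S,E)$. Add to it each node outside $E$ that lies in the rewritten subdiagram or on a wire meeting that subdiagram. There are boundedly many such nodes. The step now takes place inside the enlarged patch, and by soundness it preserves the value of the patch.

For large $N$, every derivation from $\Gamma$ to $\Gamma'$, read one step at a time, therefore passes through a diagram $D$ with $\delta m/2\le\sigma(D)\le\delta m$. By proposition \ref{prop:rigid}, the number of nodes of $D$ is at least
\[
m-\sigma(D)+1.006\,\sigma(D)\ \ge\ (1+0.003\,\delta)m.
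\]
Simultaneous steps cannot avoid this bound. Within each round, put first the steps that reduce the number of nodes. The largest number of nodes then occurs at the beginning or the end of the round. Thus $\varepsilon=0.002\,\delta$ has the required property.
\end{proof}

\section{Example}\label{s:example}

We show that no proof which passes through GS-LC form can give theorem \ref{thm:width}, however it chooses its local complementations. We use a result of Druk and Ishai \cite{DI}. For each $n$, there is a distribution on $n\times n$ binary matrices $A$, each computed by a circuit of $O(n)$ XOR gates, such that $Ax$ is uniformly distributed for every fixed $x\ne0$. Such matrices are known to give good codes with good duals \cite{BIR}; we include the short argument that we need.

\begin{prop}
For all large $n$, there is a diagram of size $O(n)$ all of whose GS-LC forms have $\Omega(n^2)$ edges.
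\end{prop}
\begin{proof}
The circuit for $A$ gives a diagram of size $O(n)$ for the state $\sum_x\ket{x,Ax}$ on $2n$ qubits. Its $X$-type stabilizers have supports $(x,Ax)$ and its $Z$-type stabilizers have supports $(A^Ty,y)$. Every stabilizer is a product of one of each.

For $y\neq0$ the vector $A^Ty$ is also uniform, since $y^TAx$ is an unbiased bit for every $x\ne0$. A fixed non-zero vector therefore lies in either family of supports with probability at most $2^{-n}$. There are at most $2^{2nH(1/10)}<2^{0.94n}$ vectors of weight at most $n/5$, where $H$ is the binary entropy. So for some $A$, every non-trivial stabilizer has weight greater than $n/5$.

Local Clifford operators preserve weights, and a vertex of degree $d$ in a graph state gives a stabilizer of weight $d+1$. In any GS-LC form of this state, all $2n$ vertices thus have degree greater than $n/5-1$.
\end{proof}

Any two diagrams of size $O(n)$ for this state are connected by $O(n^2/\log n)$ steps when the full spider rule is available. The entire derivation then has asymptotically fewer steps than the normal form has edges.

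\section{Conclusions and further work}\label{s:conclusions}

The stabilizer \ZX-calculus remains complete when diagrams may grow by only a constant factor, and the derivations can at the same time be made subquadratic in length. It also remains complete when only logarithmically many rounds are allowed. For finite sets of rules, neither the linear growth nor the logarithmic depth can be avoided.

We have not determined the optimal length, for which we know no superlinear lower bound. The equation $AB=C$ between $n\times n$ binary matrices is an equation between diagrams of size $O(n^2)$. Derivations of nearly linear length would therefore give nearly quadratic certificates for matrix products over $\F$, a question closely related to the derandomization problem studied in \cite{Kunnemann}.

Our two upper bounds are attained by different derivations, and it would be interesting to know how width and depth trade off against each other. One may also ask whether linear width can be kept when every step must preserve flow \cite{BP} or fault tolerance \cite{RKR}.

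\end{document}
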